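\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\PP{\mathbb P}
\def\G{\Gamma}\def\E{\mathcal E}\def\p{\mathfrak p}\def\m{\mathfrak m}
\def\Qb{\overline{\Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Atkin and Swinnerton-Dyer congruences for $\G_6$]{On Atkin and
Swinnerton-Dyer congruence relations for $\G_6$: modularity from the
primes 5 and 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Long proved that the Scholl representation attached to the weight 3
cuspforms for a noncongruence subgroup $\G_6$ of $\G^1(5)$ is
automorphic, and that these cuspforms satisfy three-term Atkin and
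Swinnerton-Dyer congruences with congruence newforms.

We give a proof which needs no computer point counts, no classification
of quartic fields and no modularity lifting theorem. We first establish
the congruences with Frobenius traces as coefficients. They determine the
traces at 5 and 7 from four Fourier coefficients. An elementary lemma on
pro-3 groups with two generators then shows that these traces determine
the 3-adic representation.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the last of three papers, by Li, Long and Yang
\cite{LLY}, by Atkin, Li and Long \cite{ALL}, and by Long \cite{Long}, on
weight 3 cuspforms for a family of subgroups $\G_n$ of $\G^1(5)$. Atkin
and Swinnerton-Dyer \cite{ASD} had found $p$-adic substitutes for the
Hecke recursions on noncongruence subgroups, and Scholl \cite{Sch} had
related them to $l$-adic representations. For $n=3,4,6$ the three papers
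show that these representations come from congruence forms.

Long's proof for $n=6$ is a 2-adic Faltings--Serre argument with residual
image $S_3$. It classifies certain cubic and quartic extensions of $\Q(i)$
and uses computer point counts for primes up to 53. The forms coming from
$\G_3$ require a second such argument, given in \cite{LLY}. Atkin, Li,
Liu and Long \cite{ALLL} later wrote the new part of the representation
as a tensor product, and deduced its automorphy from Serre's conjecture
and modularity lifting theorems; see also \cite{LLL}. That method is much
more general, but it rests on far deeper results and does not by itself
identify the newform.

We keep the tensor product of \cite{ALLL}, in an explicit form, and work
3-adically. Over a quadratic field the images are then pro-3 groups with
two generators, and the comparison reduces to a calculation with two
triangular matrices. This is a small instance of the method of Faltings,
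Serre and Livn\'e \cite{Liv}. For pro-$l$ images that method is developed
in \cite{Gre,Duan,FS}, and describing representations on generators of a
pro-$l$ Galois group is an idea used by Boston \cite{Bos}.

The plan is as follows. Section~\ref{s2} introduces the elliptic surface
and proves Scholl's congruence in a form which includes the prime 5.
Section~\ref{s3} cuts the representation into 2-dimensional pieces and
computes their traces at 5 and 7. Section~\ref{s4} identifies the pieces
and completes the proof of the main theorem of \cite{Long}:

\begin{theorem}\label{main}
Let $\rho_l$ be the $l$-adic Scholl representation attached to
$S_3(\G_6)$. There are weight 3 newforms $g_2,g_3,g_6$ of levels
$16,27,108$ such that, up to semisimplification,
\begin{equation}\label{decomp}
\rho_l\cong\rho_{g_2}\oplus\rho_{g_3}\oplus(\rho_{g_3}\otimes\chi_{-3})
\oplus(\rho_{g_6}\otimes\gamma),
\end{equation}
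where $\gamma$ is the Artin representation of $\eta(12z)^2$. In
particular $\rho_l$ is automorphic.

For each prime $p\ge5$, the space $S_3(\G_6)$ has a basis, depending only
on $p$ modulo 12, with the following property. Given a place $\p$ of
$\Q(i,\sqrt{-3})$ above $p$ and a basis element $\sum a(n)w^n$, there are
algebraic integers $A(p),B(p)$ with $|A(p)|\le2p$ and $B(p)=\pm p^2$ such
that
\begin{equation}\label{asd}
\frac{a(np)-A(p)a(n)+B(p)a(n/p)}{(np)^2}
\end{equation}
is integral at $\p$ for all $n\ge1$. The number $A(p)$ is the $p$th
coefficient of $g_2$, $g_3$ or $g_6$ times an explicit fourth root of
unity.
\end{theorem}

Besides general theorems on cohomology and automorphic forms, we quote
the special facts listed in Section~\ref{cong}: the K3 case $n=2$, the
dihedral form $\eta(12z)^2$, and the table entries for $g_3$ and $g_6$.
The case $n=3$ is reproved along the way.

Throughout, $\omega_n=e^{2\pi i/n}$, $L=\Q(\omega_{12})$,
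$G_K=\Gal(\overline K/K)$, and $\chi_d$ is the quadratic character of
discriminant $d$. We fix embeddings $\Qb\subset\Qb_l$, and $\m$ is the
maximal ideal of $\overline\Z_3$. Deligne's representation $\rho_g$ is
normalized so that an arithmetic Frobenius $\sigma_\p$ has trace $a_p(g)$.

\section{Cuspforms and elliptic surfaces}\label{s2}
\subsection{The groups $\G_n$}
We recall the setting of \cite[\S\S2--4]{LLY} and \cite[\S\S2--3]{ALL}.
Put $Q=e^{2\pi iz/5}$. The group $\G^1(5)$ has weight 3 Eisenstein series
\[
E_1=1-2Q-6Q^2+\cdots,\qquad E_2=Q-7Q^2+19Q^3+\cdots
\]
in $\Z[[Q]]$, which vanish at all cusps except $\infty$ and $-2$
respectively. Their quotient $s=E_2/E_1$ is a Hauptmodul (it is $1/t$ in
\cite{Long}), and $\G_n$ is the subgroup fixing $s^{1/n}$. The universal
elliptic curve is
\[
C_s:\ y^2+(1+s)xy+sy=x^3+sx^2,\qquad \Delta=s^5(1-11s-s^2),
\]
and $(0,0)$ generates a group $\Lambda$ of order 5. Over $\Z((Q))$ this
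is the Tate curve $\mathbb G_m/Q^{5\Z}$, with $\Lambda=Q^\Z/Q^{5\Z}$. The
substitution
\begin{equation}\label{sub}
(x,y)\longmapsto\bigl((x+s)/s^2,\ -(y+sx)/s^3\bigr)
\end{equation}
is an isomorphism $C_s\to C_{-1/s}$. It pulls the differential
$\omega_C=dx/(2y+(1+s)x+s)$ back to $-s\omega_C$, and applying it twice
gives the inversion of $C_s$.

Let $\pi:\E_n\to\PP^1$ be the family $C_{v^n}$, completed at $v=0,\infty$
by the $5n$-gons of the Tate curve. The group $\Lambda$ acts on it by
translation. The surface $\E_n$ is projective and smooth over $\Z[1/n]$.
Indeed, away from the polygons it is \'etale over $\E_1$, and the zeros of
$1-11s-s^2$ are simple except in characteristic 5. There they meet at
$s=2$, the singular point of $C_2$ is $(-1,-2)$, and the $s$-derivative
$xy+y-x^2$ of the equation is nonzero at that point.

From now on $\E=\E_6$ and $w=Q^{1/6}$. The space $S_3(\G_6)$ has the basis
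$h_j=E_1v^j$, $1\le j\le5$, and $h_j\in w^j\Z[1/6][[w^6]]$. The binomial
theorem gives
\begin{equation}\label{exp}
\begin{aligned}
h_1&=w-\tfrac{17}6w^7+\cdots,&\quad
h_2&=w^2-\tfrac{11}3w^8-\tfrac49w^{14}+\cdots,\\
h_5&=w^5-\tfrac{37}6w^{11}+\cdots,&
h_4&=w^4-\tfrac{16}3w^{10}+\cdots.
\end{aligned}
\end{equation}
We identify $h_j$ with the regular, $\Lambda$-invariant 2-form
$v^{j-1}dv\wedge\omega_C$ on $\E$. On the Tate curve, with coordinate $u$,
this form is $h_j\frac{dw}w\wedge\frac{du}u$.

\subsection{Symmetries}
Let $\zeta$ be the automorphism $(x,y,v)\mapsto(x,y,\omega_6v)$ of $\E$,
and let $I$ be given by \eqref{sub} and $v\mapsto i/v$. The same letters
denote pullback on forms and on cohomology. Then $I\zeta=\zeta^{-1}I$ and
\begin{equation}\label{act}
\zeta h_j=\omega_6^jh_j,\qquad Ih_j=i^jh_{6-j}.
\end{equation}

\subsection{$l$-adic representations}
We let $\rho_l$ act on $W=H^1(\PP^1_{\Qb},R^1\pi_*\Qb_l)(2)$. The twist
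replaces Scholl's space by its dual, to match our normalization of
$\rho_g$. On $W$ we have $I^2=-1$. By the Eichler--Shimura isomorphism and
\eqref{act}, $W=W_1\oplus\dots\oplus W_5$, where the
$\omega_6^j$-eigenspace $W_j$ of $\zeta$ has dimension 2.

In $H^2(\E_{\Qb},\Qb_l(2))$, the space $W$ is the orthogonal complement of
the zero section and the fibre components. All of these are preserved by
$\zeta$, since a symmetry of a 30-gon which fixes the five sides met by
$\Lambda$ fixes every side. So $W$ is the kernel of
$1+\zeta+\dots+\zeta^5$ on $H^2$. It is unramified outside $6l$. The
summand $W_2\oplus W_4$ comes from $\E_3$ and is unramified outside $3l$.
Conjugating the formulas for $\zeta$ and $I$ by $\sigma\in G_\Q$ gives
\begin{equation}\label{comm}
\rho_l(\sigma)\zeta\rho_l(\sigma)^{-1}=\zeta^{\chi_{-3}(\sigma)},\qquad
\rho_l(\sigma)I\rho_l(\sigma)^{-1}=
\begin{cases}I&\text{if }\sigma i=i,\\
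\zeta^3I&\text{if }\sigma i=-i.\end{cases}
\end{equation}

\subsection{$p$-adic spaces and congruences}
Let $\p$ be a place of $\Qb$ above $p\ge5$, and let $R$ be the completion
of $\Z[\omega_{12}]$ at $\p$.

\begin{lemma}\label{free}
$H^1_{dR}(\E/R)=0$, and $H^2_{dR}(\E/R)$ is torsion-free.
\end{lemma}
\begin{proof}
It suffices to show that $H^1(\mathcal O)=H^0(\Omega^1)=0$ over
$\overline\F_p$. The first group vanishes because
$R^1\pi_*\mathcal O=\mathcal O(-6)$. An eigenvector of $\zeta$ in the
second has the form $v^j\beta$, where $0\le j\le5$ and $\beta$ is a
rational 1-form on $\E_1$. As $v^6=s$, the form $\beta$ has at most
logarithmic poles along $s=0$ and is regular elsewhere. Its residue along
each component of $s=0$ is constant. Each component meets a section in
$\Lambda$, and the residue theorem on that section shows that the constant
is zero. So $\beta$ is regular on the rational surface $\E_1$, and
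$\beta=0$.
\end{proof}

Let $V=V_1\oplus\dots\oplus V_5$ be the kernel of $1+\zeta+\dots+\zeta^5$
on $H^2_{dR}(\E/R)[1/p]$, decomposed like $W$. Let $F$ be the crystalline
Frobenius of $\E_{\F_p}$, extended $R$-linearly. We write $U$ both for
$p^2F^{-1}$ on $V$ and for $\rho_l(\sigma_\p)$ on $W$, where $l\ne p$. In
each theory $U$ is $p^2$ times the inverse of pullback by the Frobenius
endomorphism, so \eqref{comm} holds for $U$ on $V$ too.

\begin{lemma}\label{trace}
Every word in $\zeta,I,U$ has the same trace on $V$ as on $W$. This trace
is rational and independent of $l\ne p$. The eigenvalues of $U$ are
algebraic integers of absolute value $p$.
\end{lemma}
\begin{proof}
Since $H^1=H^3=0$, the Lefschetz formula expresses the trace on $H^2$ of
an endomorphism of $\E_{\overline\F_p}$ by the same integer in both
theories. In particular Frobenius has the same rational characteristic
polynomial in both, so $U$ is the same rational polynomial in Frobenius.
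The projector onto $V$ or $W$ lies in $\Q[\zeta]$. The last assertion is
Deligne's theorem \cite{Del}.
\end{proof}

For $p\ne5$ the next statement is due to Scholl \cite{Sch}; see also
\cite[\S2]{KS}. We adapt his argument to the surface. Keeping track of
$\Lambda$ makes it work at $p=5$ as well.

\begin{prop}\label{scholl}
Let $h=\sum a(n)w^n$ be an $R$-linear combination of the $h_j$. Suppose
that its class in $V$ is killed by $U^2-AU+B$, where $A\in R$ and
$B\in p^2R$. Then $a(np)-Aa(n)+Ba(n/p)\in(np)^2R$ for all $n\ge1$.
\end{prop}
\begin{proof}
We use the divided Frobenius \cite{FM,Kato}. To a closed 2-form $h$ on a
smooth $p$-adic formal scheme over $\Z_p$, $p>2$, it attaches linearly a
de Rham class $F_2(h)$ with $p^2F_2(h)=F[h]$. If $\varphi$ is a lift of
Frobenius, then $F=\varphi^*$ and $F_2(h)=[p^{-2}\varphi^*h]$. Both $F$
and $F_2$ come from maps of sheaves on the syntomic site. So they commute
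with restriction, and for invariant forms they are also defined in the
equivariant cohomology of a finite group action.

In the $\Lambda$-equivariant de Rham cohomology of $\E/R$, consider
\[
\xi=[h]-AF_2(h)+p^{-2}B\,FF_2(h).
\]
Its image in $V$ is $(1-AU^{-1}+BU^{-2})[h]=0$. By Lemma~\ref{free} and
the Hochschild--Serre spectral sequence, $\xi$ comes from
$H^2(\Lambda,R)$. Since $\zeta$ commutes with $\Lambda$, it follows that
$(1-\zeta)\xi=0$.

Let $Y$ be the affine formal open subset of the $v$-line over which the
fibres are ordinary elliptic curves, and let $C\to Y$ be the family. The
quotient of $C$ by its canonical subgroup again has a point of order 5 on
every fibre, because the canonical subgroup is connected. By Tate's normal
form this quotient is $C_{s'}$ for a unique $s'\equiv s^p\pmod p$.
Together with $v\mapsto v^p(s'/s^p)^{1/6}$, the quotient map gives a lift
$\varphi$ of Frobenius commuting with $\Lambda$. On the Tate curve it is
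$(w,u)\mapsto(w^p,u^p)$. As $\Lambda$ acts freely on $C$, the class $\xi$
restricts to a de Rham class on $C'=C/\Lambda$. This class is represented
by a 2-form with expansion
\[
\sum c(n)w^n=h(w)-Ah(w^p)+Bh(w^{p^2}).
\]

Thus the 2-form with expansion $f=\sum(1-\omega_6^n)c(n)w^n$ has zero
class on $C'$. By the exact sequence
\[
H^1_{dR}(C'/Y)\xrightarrow{\ \nabla\ }
\Omega^1_Y\otimes H^1_{dR}(C'/Y)\longrightarrow H^2_{dR}(C'/R),
\]
it lies in the image of the Gauss--Manin connection. Over the $p$-adic
completion of $R((w))$ we have $C'=\mathbb G_m/w^{6\Z}$. Put
$\partial=w\,d/dw$. Since 6 is a unit, $e_0=du/u$ and
$e_1=\nabla_\partial e_0$ form a basis of $H^1_{dR}$ of this curve, and
$\nabla e_1=0$ \cite[Appendix 1]{Katz}. The equation
$fe_0=\nabla_\partial(f_0e_0+f_1e_1)$ gives $f=-\partial^2f_1$. Hence
$(1-\omega_6^n)c(n)\in n^2R$. The factor $1-\omega_6^n$ is a unit unless
$6\mid n$, and in that case $c(n)=0$.
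\end{proof}

\section{The space $S_3(\G_6)$}\label{s3}
\subsection{$l$-adic side}
The operator $J=(\zeta-\zeta^{-1})/\sqrt{-3}$ is $1$ on $W_1,W_2$ and $-1$
on $W_4,W_5$. It anticommutes with $I$, and conjugation by
$\rho_l(\sigma)$ multiplies it by $\chi_{-3}(\sigma)$.

On $W_2\oplus W_4$ the operator $I$ commutes with $G_\Q$. Its
$(\pm i)$-eigenspaces $W_\pm$ are exchanged by $J$. If $\tau_3$ denotes
the representation on $W_+$, then
\begin{equation}\label{old}
W_2\oplus W_4\cong\tau_3\oplus(\tau_3\otimes\chi_{-3}).
\end{equation}

On $W^{\rm new}=W_1\oplus W_5$ the operators $I$ and $J$ generate a
dihedral group of order 8, which spans an algebra of $2\times2$ matrices.
Fix $\theta$ with $\theta^2=\sqrt{-3}$, and identify
$\Gal(\Q(i,\theta)/\Q)$ with this group by
\[
\gamma(\sigma)=I^kJ^m\qquad\text{if}\quad
\sigma\theta=i^k\theta,\quad\sigma i=(-1)^mi.
\]
By \eqref{comm}, $\gamma(\sigma)$ and $\rho_l(\sigma)$ conjugate $I$ and
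$J$ in the same way. Therefore $\sigma\mapsto\gamma(\sigma)^{-1}\rho_l(\sigma)$
commutes with $I$ and $J$ and is a homomorphism. Let $\tau_6$ be its action
on $W_1$. Viewing $\gamma$ as a 2-dimensional representation, we obtain
\begin{equation}\label{new}
W^{\rm new}\cong\tau_6\otimes\gamma.
\end{equation}

\begin{lemma}\label{det}
$\det\tau_3(\sigma_\p)=\chi_{-3}(p)p^2$ and
$\det\tau_6(\sigma_\p)=\chi_{-4}(p)p^2$.
\end{lemma}
\begin{proof}
Both $I$ and $J$ are skew-adjoint for the cup product, which pairs $W_+$
with $W_-$ and $W_1$ with $W_5$. So $\langle x,Jy\rangle$ on $W_+$ and
$\langle x,Iy\rangle$ on $W_1$ are nondegenerate alternating forms. Now $U$
multiplies the cup product by $p^2$, and $\gamma(\sigma_\p)$ multiplies it
by $\chi_{-4}(p)$. Hence $\tau_3(\sigma_\p)$ and $\tau_6(\sigma_\p)$
multiply the two forms by the stated numbers.
\end{proof}

Put $t_n(p)=\Tr\tau_n(\sigma_\p)$ for $n=3,6$. Then
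\begin{equation}\label{tn}
2t_3(p)=\Tr(U-iIU\mid W_2\oplus W_4),\qquad
2t_6(p)=\Tr(\gamma(\sigma_\p)^{-1}U\mid W^{\rm new}).
\end{equation}
The operator $\gamma(\sigma_\p)$ has finite order and commutes with $U$.
So by Lemma~\ref{trace}, $t_n(p)$ is an integer of $L$, independent of
$l$, with $|t_n(p)|\le2p$.

\subsection{$p$-adic side}
Let $\varepsilon$ be the fourth root of unity with
$\sigma_\p\theta=\varepsilon\theta$, that is,
$\varepsilon\equiv(\sqrt{-3})^{(p-1)/2}\pmod\p$. From \eqref{act} we read
off the eigenvectors $h$ and eigenvalues $\lambda$ of $\gamma(\sigma_\p)$
on $\langle h_1,h_5\rangle$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$p\bmod12$&$\gamma(\sigma_\p)$&$h$&$\lambda$\\\hline
1&$\varepsilon$&$h_1,\ h_5$&$\varepsilon,\ \varepsilon$\\
5&$-i\varepsilon I$&$h_1\pm h_5$&$\pm\varepsilon$\\
7&$\varepsilon J$&$h_1,\ h_5$&$\varepsilon,\ -\varepsilon$\\
11&$-i\varepsilon IJ$&$h_1\pm ih_5$&$\mp i\varepsilon$\\\hline
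\end{tabular}

\smallskip(Table 1)
\end{center}

\begin{prop}\label{three}
For $p\ge5$, the quotients \eqref{asd} are integral at $\p$
\begin{enumerate}
\item for $h_2\pm ih_4$, with $A(p)=t_3(p)$ for the upper sign,
$A(p)=\chi_{-3}(p)t_3(p)$ for the lower sign, and $B(p)=\chi_{-3}(p)p^2$;
\item for $h$ in Table 1, with $A(p)=\lambda t_6(p)$ and
$B(p)=\lambda^2\chi_{-4}(p)p^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma~\ref{trace} carries characteristic polynomials on eigenspaces from
$W$ to $V$. For (1), note that $h_2\pm ih_4$ lies in the
$(\pm i)$-eigenspace of $I$ on $V_2\oplus V_4$. For (2), the operator
$\Phi=\gamma(\sigma_\p)^{-1}U$ satisfies
$\Phi^2-t_6(p)\Phi+\chi_{-4}(p)p^2=0$ on $V_1$, hence on $V_5=IV_1$, and
$U=\lambda\Phi$ on the $\lambda$-eigenspace of $\gamma(\sigma_\p)$. In
both cases Proposition~\ref{scholl} applies.
\end{proof}

\subsection{Numerical data}
Atkin discovered these traces from the congruences \cite[\S4.1]{Long}.
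With Proposition~\ref{three} in hand, his procedure is a proof.

\begin{lemma}\label{data}
$t_3(5)=3i$, $t_3(7)=5$, $t_6(5)=-7$ and $t_6(7)=5\sqrt{-3}$.
\end{lemma}
\begin{proof}
The spaces $W_2$ and $W_4$ are exchanged by $U$ if $p=5$, and by $IU$ if
$p=7$. Also $\gamma(\sigma_\p)$ is $\pm I$ if $p=5$, and $\pm J$ if $p=7$.
By \eqref{tn} and Lemma~\ref{trace}, the numbers $t_3(5)/i$, $t_3(7)$,
$t_6(5)$ and $t_6(7)/\sqrt{-3}$ are therefore rational, and so lie in $\Z$.
Each has absolute value at most $2p<p^2/2$, and is determined by its
residue modulo $p^2$. We apply Proposition~\ref{three} to \eqref{exp}.

For $h_2+ih_4$ and $n=2$ we get $t_3(5)/i\equiv-16/3\equiv3\pmod{25}$ and
$t_3(7)\equiv-4/9\equiv5\pmod{49}$.

For $p=5$ choose $\p$ so that $i\equiv7\pmod{25}$. Then $\varepsilon=i$,
and $h_1+h_5$ with $n=1$ gives $it_6(5)\equiv1$. So
$t_6(5)\equiv-7\pmod{25}$.

For $p=7$ choose $\p$ so that $\sqrt{-3}\equiv-12\pmod{49}$. Then
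$\varepsilon=1$, and $h_1$ with $n=1$ gives
$t_6(7)\equiv-17/6\equiv-60\equiv5\sqrt{-3}\pmod{49}$.
\end{proof}

\subsection{Congruence side}\label{cong}
We quote three facts.
\begin{itemize}
\item[(a)] The space $W_3$, which comes from the K3 surface $\E_2$, has
semisimplification $\rho_{g_2}$, where $g_2=\eta(4z)^6$ has character
$\chi_{-4}$ (Stienstra and Beukers \cite{SB}; see \cite[\S4]{ALL}).
\item[(b)] Hecke's weight 1 form $\eta(12z)^2$ corresponds to the
irreducible 2-dimensional representation of the Galois group of
$\Q(i,\sqrt[4]{12})=\Q(i,\theta)$, that is, to $\gamma$ \cite[\S7]{Ser}.
\item[(c)] There are weight 3 newforms
\begin{align*}
g_3&=q-3iq^2-5q^4+3iq^5+5q^7+\cdots,\\
g_6&=q+(1+\sqrt{-3})q^2-(2-2\sqrt{-3})q^4-7q^5+5\sqrt{-3}\,q^7+\cdots
\end{align*}
of levels 27 and 108 and characters $\chi_{-3}$ and $\chi_{-4}$
\cite[spaces 27.3.b and 108.3.d]{LMFDB}. The first is $g_+$ of \cite{LLY}.
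The second is the twist by $\chi_{-3}$ of $\widetilde g$ in \cite{Long}.
\end{itemize}
By Lemmas \ref{det} and \ref{data}, for $n=3,6$ the representations
$\tau_n$ and $\rho_{g_n}$ have the same characteristic polynomials at 5
and 7.

\section{Modularity of $\rho_l$}\label{s4}
\begin{theorem}\label{mod}
For $n=3,6$ and every $l$, we have $\tau_n\cong\rho_{g_n}$.
\end{theorem}

The numbers $t_n(p)$ are independent of $l$ and $\rho_{g_n}$ is
irreducible \cite{Rib}, so we may take $l=3$. Our criterion is based on
Fricke's trace coordinates for pairs of matrices.

\begin{lemma}\label{key}
Let $\Pi$ be a pro-3 group with Frattini quotient $\F_3^2$, and let
$a,b,c\in\Pi$ have pairwise independent images in $\F_3^2$. If two
continuous representations $\tau,\tau':\Pi\to GL_2(\Qb_3)$ have the same
characteristic polynomials at $a,b,c$, then $\Tr\tau=\Tr\tau'$.
\end{lemma}
\begin{proof}
All eigenvalues of elements of $\Pi$ are $1$ modulo $\m$. Let
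$\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ be those of $a$ and $b$. For a
word $d$ in $a,b$ with positive exponents, let
$f_d(T)\in\overline\Z_3[T]$ be the trace of the same word in the matrices
\[
\begin{pmatrix}\alpha_1&1\\0&\alpha_2\end{pmatrix},\qquad
\begin{pmatrix}\beta_1&0\\T&\beta_2\end{pmatrix}.
\]
Put $t=\Tr\tau(ab)-\alpha_1\beta_1-\alpha_2\beta_2\in\m$, and define $t'$
likewise. Then $\Tr\tau(d)=f_d(t)$ and $\Tr\tau'(d)=f_d(t')$. Indeed, this
holds for $1,a,b,ab$. Up to rotation, any other word contains $a^2$, $b^2$
or $(ab)^2$, and the Cayley--Hamilton theorem reduces it to shorter words.

Suppose that $a$ occurs $j$ times in $d$ and $b$ occurs $k$ times. Modulo
$\m$, each occurrence of $b$ contributes $j$ to the coefficient of $T$ in
$f_d$, so this coefficient is $jk$. If $3\nmid jk$, it follows that
\[
|\Tr\tau(d)-\Tr\tau'(d)|_3=|t-t'|_3.
\]
The words $d$ are dense in $\Pi$, and those near $c$ have $3\nmid jk$.
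Letting $d$ tend to $c$ gives $t=t'$. So the traces agree on all words,
and hence on $\Pi$.
\end{proof}

Put $K_3=\Q(\sqrt{-3})$ and $K_6=\Q(i)$. Let $\Pi_n$ be the Galois group
of the maximal pro-3 extension of $K_n$ unramified outside $n$. In each
$K_n$, one of the primes $5,7$ splits and the other is inert.

\begin{lemma}\label{cft}
The Frattini quotient of $\Pi_n$ is $\F_3^2$, and the Frobenius elements
of the three primes above 5 and 7 are pairwise independent in it.
\end{lemma}
\begin{proof}
Both fields have class number one. By Kummer theory, the quotient for
$K_3$ is the Galois group of $K_3(\sqrt[3]{\omega_3},\sqrt[3]3)$. The cubic
residue symbols of $(\omega_3,3)$ are $(\omega_3^2,1)$ at 5, and
$(\omega_3^2,\omega_3^{\pm1})$ at the two primes above 7.

For $K_6$, the global units and the local units at $1+i$ are pro-2 groups.
By class field theory the quotient is $\Z_3[i]^\times$ modulo cubes, which
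$x\mapsto(x^8-1)/3$ identifies with $\Z[i]/3$. The primes $2\pm i$ and $7$
map to $1\mp i$ and $1$.
\end{proof}

\begin{lemma}\label{pro3}
The restrictions of $\tau_n$ and $\rho_{g_n}$ to $G_{K_n}$ factor through
$\Pi_n$.
\end{lemma}
\begin{proof}
They are unramified outside $n$, so we must show that their images are
pro-3. The group $G_{K_n}/G_L$ is generated by a Frobenius element above 7
if $n=3$, and above 5 if $n=6$. Its characteristic polynomial is
$T^2-5T+49$ or $T^2+7T+25$, and both are $(T-1)^2$ modulo 3. So it suffices
to show that the images of $G_L$ are pro-3.

\emph{The representations $\tau_n$.} Let $p\equiv1\pmod{12}$ and put
$e(s)=p+1-\#C_s(\F_p)$. The Grothendieck trace formula gives, for a
character $\psi$ of order 6 independent of $j$,
\[
\Tr(U\mid W_j)=-\sum_{s\in\F_p^\times}\psi(s)^je(s)\qquad(1\le j\le5).
\]
For $j=0$ the right side equals 2, because $S_3(\G^1(5))=0$ and the fibres
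at $0,\infty$ are split multiplicative. Since $\psi^2\equiv1\pmod\m$, the
traces on $W_2$ and $W_4$ are $2$ modulo $\m$, so $t_3(p)\equiv2$. For the
same reason the traces on $W_1$ and $W_3$ are congruent. Now
$\eta(4z)^6\equiv\eta(12z)^2\pmod3$, so (a) and (b) give
\[
\varepsilon t_6(p)=\Tr(U\mid W_1)\equiv a_p(g_2)
\equiv\Tr\gamma(\sigma_\p)=2\varepsilon\pmod\m.
\]
By Chebotarev's theorem $\Tr\tau_n\equiv2$ on $G_L$. Applying this to
$\sigma$ and $\sigma^2$ shows that all eigenvalues of $\tau_n(\sigma)$ are
$1$ modulo $\m$. Hence $\tau_n(G_L)$ is pro-3.

\emph{The representations $\rho_{g_n}$.} We use the familiar reduction to
constant coefficients. Let $Y=Y_1(12)$, and let $\mathcal G$ be the direct
image under $Y_1(108)\to Y$ of the sheaf $R^1\pi_*\Z_3$ of the universal
curve. By Deligne's construction, the dual of $\rho_{g_n}$ occurs in
$H^1(Y_{\Qb},\mathcal G)\otimes\Qb_3$. The monodromy of $\mathcal G$ on
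$Y_L$ factors through that of the 3-adic Tate module. The latter is pro-3,
because the universal curve has a point of order 3 and $\omega_3\in L$. So
$\mathcal G/3$ is a successive extension of constant sheaves $\F_3$ on
$Y_L$. But $X_1(12)$ has genus zero and its cusps are rational over $L$,
so $G_L$ acts trivially on $H^1(Y_{\Qb},\F_3)$. It therefore acts
unipotently on $H^1(Y_{\Qb},\mathcal G/3)$, which contains
$H^1(Y_{\Qb},\mathcal G)/3$. Thus its image on $H^1(Y_{\Qb},\mathcal G)$
is pro-3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mod}]
By the three lemmas, $\tau_n$ and $\rho_{g_n}$ have the same trace on
$G_{K_n}$. They also have the same nonzero trace at whichever of $5,7$ is
inert in $K_n$. In particular $\rho_{g_n}$ is not induced from $G_{K_n}$,
so its restriction is irreducible. Hence $\tau_n$ is either $\rho_{g_n}$
or its twist by the quadratic character of $K_n$. The trace at the inert
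prime excludes the twist.
\end{proof}

Together with \eqref{old}, \eqref{new} and (a), this proves
\eqref{decomp}. The representation $\gamma$ is induced from a quartic
character of $G_{\Q(i)}$. So $\rho_{g_6}\otimes\gamma$ has the
$L$-function of the base change of $g_6$ to $\Q(i)$ twisted by this
character, which is the kind of automorphic form used in \cite{Long}. By
automorphic induction \cite{AC} it corresponds to an automorphic
representation of $GL_4$ over $\Q$. The whole of $\rho_l$ corresponds to
the isobaric sum of this with $g_2$, $g_3$ and $g_3\otimes\chi_{-3}$.

\subsection{The three-term congruences}
The following statement completes the proof of Theorem~\ref{main}.

\begin{theorem}
Let $\p$ lie above $p\ge5$. The five forms below are a basis of
$S_3(\G_6)$, and for each of them \eqref{asd} is integral at $\p$ for all
$n\ge1$.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
form&$A(p)$&$B(p)$\\\hline
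$h_3$&$a_p(g_2)$&$\chi_{-4}(p)p^2$\\
$h_2+ih_4$&$a_p(g_3)$&$\chi_{-3}(p)p^2$\\
$h_2-ih_4$&$\chi_{-3}(p)a_p(g_3)$&$\chi_{-3}(p)p^2$\\
the two forms $h$ of Table 1&$\lambda a_p(g_6)$&$\lambda^2\chi_{-4}(p)p^2$\\\hline
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
For $h_3$ combine (a), Lemma~\ref{trace} and Proposition~\ref{scholl}.
For the other forms combine Proposition~\ref{three} and Theorem~\ref{mod}.
\end{proof}

If $p\equiv1\pmod4$, then $A(p)\in\Q(i)$ by \eqref{tn}. If
$p\equiv3\pmod4$, then $R=\Z_p[i]$. In both cases \eqref{asd} lies in the
completion of $\Z[i]$ at a place above $p$, as in the formulation of
\cite{Long}.

\begin{remark}
The argument of Section~\ref{s2} also gives the weaker congruences of
\cite[Theorem 1.1]{Long} for every $\G_N$. Let $p\nmid6N$, and let $r$ be
the order of $p$ modulo $N$. Use $\E_N$, with $\zeta:v\mapsto\omega_Nv$ and
$I:v\mapsto\omega_{2N}/v$. Then $U^r$ preserves the plane $V_j$ containing
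$h=E_1v^j$. Its trace $A$ satisfies $|A|\le2p^r$, and its determinant is
$B=\pm p^{2r}$, as in Lemma~\ref{det}. The proof of
Proposition~\ref{scholl}, applied to
$\xi=p^{2r-2}[h]-AF^{r-1}F_2(h)\pm F^{2r-1}F_2(h)$, shows that $(np)^2$
divides $a(np^r)-Aa(n)+Ba(n/p^r)$ at $\p$.
\end{remark}

\begin{thebibliography}{LMFDB}
\bibitem[AC]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base
change, and the advanced theory of the trace formula}, Ann. of Math. Stud.
120, Princeton, 1989.
\bibitem[ALLL]{ALLL} A.O.L. Atkin, W.-C.W. Li, T. Liu and L. Long,
\emph{Galois representations with quaternion multiplication associated to
noncongruence modular forms}, Trans. Amer. Math. Soc. 365 (2013);
arXiv:1005.4105.
\bibitem[ALL]{ALL} A.O.L. Atkin, W.-C.W. Li and L. Long, \emph{On Atkin
and Swinnerton-Dyer congruence relations (2)}, Math. Ann. 340 (2008),
335--358.
\bibitem[ASD]{ASD} A.O.L. Atkin and H.P.F. Swinnerton-Dyer, \emph{Modular
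forms on noncongruence subgroups}, Proc. Sympos. Pure Math. 19 (1971),
1--25.
\bibitem[Bos]{Bos} N. Boston, \emph{Explicit deformation of Galois
representations}, Invent. Math. 103 (1991), 181--196.
\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil. I}, Publ.
Math. IH\'ES 43 (1974), 273--307.
\bibitem[Dua]{Duan} L. Duan, \emph{Faltings--Serre method on three
dimensional selfdual representations}, arXiv:1908.03321.
\bibitem[FM]{FM} J.-M. Fontaine and W. Messing, \emph{$p$-adic periods and
$p$-adic \'etale cohomology}, Contemp. Math. 67 (1987), 179--207.
\bibitem[FS]{FS} N. Freitas and I. S\'anchez-Rodr\'iguez, \emph{Comparing
Galois representations in the residually reducible case},
arXiv:2510.12956.
\bibitem[Gre]{Gre} L. Greni\'e, \emph{Comparison of semi-simplifications
of Galois representations}, J. Algebra 316 (2007); arXiv:math/0506053.
\bibitem[Kato]{Kato} K. Kato, \emph{On $p$-adic vanishing cycles
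(application of ideas of Fontaine--Messing)}, Adv. Stud. Pure Math. 10
(1987), 207--251.
\bibitem[Katz]{Katz} N.M. Katz, \emph{$p$-adic properties of modular
schemes and modular forms}, Lecture Notes in Math. 350 (1973), 69--190.
\bibitem[KS]{KS} M. Kazalicki and A.J. Scholl, \emph{Modular forms, de
Rham cohomology and congruences}, Trans. Amer. Math. Soc. 368 (2016);
arXiv:1301.5876.
\bibitem[LLL]{LLL} W.-C.W. Li, T. Liu and L. Long, \emph{Potentially
$GL_2$-type Galois representations associated to noncongruence modular
forms}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1609.06414.
\bibitem[LLY]{LLY} W.-C.W. Li, L. Long and Z. Yang, \emph{On
Atkin--Swinnerton-Dyer congruence relations}, J. Number Theory 113 (2005),
117--148.
\bibitem[Liv]{Liv} R. Livn\'e, \emph{Cubic exponential sums and Galois
representations}, Contemp. Math. 67 (1987), 247--261.
\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions
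and modular forms database}, www.lmfdb.org.
\bibitem[Lon]{Long} L. Long, \emph{On Atkin and Swinnerton-Dyer congruence
relations (3)}, J. Number Theory 128 (2008); arXiv:math/0701310.
\bibitem[Rib]{Rib} K.A. Ribet, \emph{Galois representations attached to
eigenforms with Nebentypus}, Lecture Notes in Math. 601 (1977), 17--51.
\bibitem[Sch]{Sch} A.J. Scholl, \emph{Modular forms and de Rham
cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. 79 (1985),
49--77.
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Modular forms of weight one and
Galois representations}, in Algebraic Number Fields (A. Fr\"ohlich, ed.),
Academic Press, 1977, 193--268.
\bibitem[SB]{SB} J. Stienstra and F. Beukers, \emph{On the Picard--Fuchs
equation and the formal Brauer group of certain elliptic K3-surfaces},
Math. Ann. 271 (1985), 269--304.
\end{thebibliography}
\end{document}
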